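# A short proof of the variational principle for generalized Gibbsian measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the variational principle of Külske, Le Ny and Redig for almost Gibbsian and quasilocal measures, including their formula for the relative entropy density. That zero relative entropy density implies the DLR equations follows from Jensen's inequality applied to one explicit product. The formula is the average of an exact finite-volume identity in which no boundary condition appears. For two measures with the same quasilocal specification it gives $h(\mu|\nu)=-h(\nu|\mu)$, so both densities vanish. No potential, partition function or pressure is needed.

## 1. Introduction

The translation invariant Gibbs measures of an absolutely summable, translation invariant potential are exactly the invariant measures with zero relative entropy density with respect to any one of them. Many natural random fields, such as renormalized low temperature phases, have discontinuous conditional probabilities and lie outside this theory [3]. Even a continuous invariant specification need not come from such a potential [1]. Extending the thermodynamic formalism to non-Gibbsian fields is part of Dobrushin's restoration program.

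Külske, Le Ny and Redig [8] proved a variational principle that assumes only continuity of the specification $\gamma$ on suitable sets. For invariant measures $\mu,\nu$, with $\nu$ specified by $\gamma$, it consists of three statements.

- **(a)** If $h(\mu|\nu)=0$ and $\gamma$ is continuous $\mu$-almost everywhere, then $\gamma$ specifies $\mu$.
- **(b)** Under a one-sided continuity condition, $h(\mu|\nu)$ is given by an energy–entropy formula. It vanishes if $\gamma$ specifies $\mu$ and a further growth condition holds.
- **(c)** If $\gamma$ is quasilocal, then $h(\mu|\nu)$ exists, and it vanishes exactly when $\gamma$ specifies $\mu$.

These are Theorem 1, Theorems 2–6 and Theorem 7 of the preprint [8], and they form Sections 3 and 4 of its journal version.

Each statement has its own machinery in [8]. The proof of (a) imports its main estimate from the proof of [5, Theorem 15.37], where one finds volumes with small entropy increments and converts these into $L^1$ bounds on densities. The proof of (b) establishes a limit theorem for the kernels $\gamma_\Lambda$, uniformly in the boundary condition, and then transfers it to $\nu$ by optimizing over boundary conditions. The proof of (c) uses Kozlov's vacuum potential [7], estimates the boundary terms of its Hamiltonians, and constructs the pressure by finite range approximation.

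Later, van Enter and Verbitskiy [4] generalized (a), starting from the same estimate of [5]. Lammers and Tassy [9] gave a streamlined theory, based on superadditivity and max-entropy, for weakly dependent specifications. Weak dependence is a uniform bound on the influence of boundary conditions, which (a) and (b) do not assume. Statement (c) is used in recent work such as [10].

In this paper we prove all three statements in full generality, as follows.

- For (a), we write down a positive function of $\nu$-expectation at most one and apply Jensen's inequality. We need no chain rule for entropy, Pinsker-type inequality or martingale convergence.
- For (b), we telescope the cylinder probabilities of $\nu$ itself. This removes the boundary conditions, the uniformity and the transfer step.
- For (c), we interchange $\mu$ and $\nu$. This replaces the whole construction of the potential and the pressure. It also shows that the growth condition in (b) is automatic when both measures satisfy the one-sided continuity condition.

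Several ingredients are borrowed. Lexicographic telescoping comes from Sullivan [12] and [8], and is already built into the statement of (b). The convergence of elementary conditional probabilities at continuity points appears in [4, Section 4], where it is used for (a). The substitution $\mu=\nu$ in the formula is Remark 3.6 of the journal version of [8]. Packing with disjoint boxes is standard [5, 9]. Chazottes and Redig [2] test relative entropy against sums of translates of a local function, under a concentration hypothesis. Our product is a gambler's capital in the sense of Kelly [6]. To our knowledge, its use for (a) and the interchange argument for (c) are new.

Section 2 fixes notation, Section 3 proves (a) and (b), and Section 4 proves (c). The only result we quote is the existence of the Kolmogorov–Sinai entropy, which occurs in the statement of (b). We do not revisit the particular models studied in Sections 5 and 6 of [8].

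## 2. Preliminaries

### 2.1. Configuration space

Let $E$ be a finite set and $\Omega=E^{\mathbb Z^d}$, with the product topology. The spins in $V\subset\mathbb Z^d$ generate the $\sigma$-field $\mathcal F_V$. A function is *local* if it is $\mathcal F_V$-measurable for some finite $V$. We write $\nu(\omega_V)$ for the $\nu$-probability of agreeing with $\omega$ on $V$. Translations act by $(\tau_x\omega)(y)=\omega(x+y)$ and $\tau_xf=f\circ\tau_x$. The set of translation invariant probability measures is $\mathcal M_{\rm inv}$.

Put $B_m=[-m,m]^d\cap\mathbb Z^d$ and $\Lambda^{(m)}=\{x:x+B_m\subset\Lambda\}$. Infinite-volume limits are taken along an arbitrary fixed van Hove sequence $(\Lambda_n)$, that is, a sequence of finite nonempty sets with
$$
|\Lambda_n^{(m)}|/|\Lambda_n|\longrightarrow1\qquad\text{for every }m .
$$
The cubes $\Lambda_n=B_n$ are an example.

### 2.2. Specifications and quasilocality

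A *specification* is a family $\gamma$ of probability kernels $\gamma_\Delta$, indexed by the finite sets $\Delta\subset\mathbb Z^d$, with the following properties. For bounded measurable $f$, the function $\gamma_\Delta f$ is $\mathcal F_{\Delta^c}$-measurable, and $\gamma_\Delta(uf)=u\,\gamma_\Delta f$ for bounded $\mathcal F_{\Delta^c}$-measurable $u$. Moreover $\gamma_{\Delta'}\gamma_\Delta=\gamma_{\Delta'}$ when $\Delta\subset\Delta'$.

Throughout, $\gamma$ is *translation invariant*: $\gamma_{\Delta+x}(\tau_xf)=\tau_x(\gamma_\Delta f)$. Let $\gamma_0(a|\omega)$ be the probability, under $\gamma_{\{0\}}(\cdot|\omega)$, that the spin at the origin is $a$. It does not depend on $\omega(0)$. As in [8], $\gamma$ is *non-null*. We use this only in the form
$$
\gamma_0(a|\omega)\ge c>0\qquad(a\in E,\ \omega\in\Omega).\tag{2.1}
$$

The set $\mathcal G(\gamma)$ consists of the probability measures satisfying the DLR equations $\nu\gamma_\Delta=\nu$ for all finite $\Delta$, and $\mathcal G_{\rm inv}(\gamma)=\mathcal G(\gamma)\cap\mathcal M_{\rm inv}$. Let $\Omega_\gamma$ be the set of configurations at which $\gamma_\Delta f$ is continuous for all finite $\Delta$ and local $f$. The specification is *quasilocal* if $\Omega_\gamma=\Omega$. A measure $\mu\in\mathcal G(\gamma)$ is *almost Gibbs* for $\gamma$ if $\mu(\Omega_\gamma)=1$.

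### 2.3. Relative entropy and variational principle

For finite $\Lambda$ let
$$
h_\Lambda(\mu|\nu)=\int\log\frac{\mu(\sigma_\Lambda)}{\nu(\sigma_\Lambda)}\,\mu(d\sigma)\in[0,\infty].
$$
Write $h_n(\mu|\nu)=h_{\Lambda_n}(\mu|\nu)/|\Lambda_n|$, and let $h(\mu|\nu)=\lim_nh_n(\mu|\nu)$ when this limit exists. For $\mu\in\mathcal M_{\rm inv}$ the Kolmogorov–Sinai entropy
$$
h(\mu)=-\lim_n\frac1{|\Lambda_n|}\int\log\mu(\sigma_{\Lambda_n})\,\mu(d\sigma)
$$
exists and is the same for all van Hove sequences [11, Chapter 3].

If $W>0$ is $\mathcal F_\Lambda$-measurable and $\nu(W)\le1$, then
$$
\mu(\log W)\le h_\Lambda(\mu|\nu).\tag{2.2}
$$
Indeed, when the right side is finite, Jensen's inequality gives
$$
\int\log\frac{W(\sigma)\,\nu(\sigma_\Lambda)}{\mu(\sigma_\Lambda)}\,\mu(d\sigma)\le\log\nu(W)\le0 .
$$

Following [8], the *variational principle* holds for $\nu\in\mathcal G_{\rm inv}(\gamma)$ on a class $\mathcal M\subset\mathcal M_{\rm inv}$ if, for every $\mu\in\mathcal M$, the density $h(\mu|\nu)$ exists and
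$$
\mu\in\mathcal G_{\rm inv}(\gamma)\iff h(\mu|\nu)=0 .
$$
The implication $\Rightarrow$ is its *first part*, and $\Leftarrow$ is its *second part*.

## 3. Variational principle for generalized Gibbs measures

### 3.1. The second part

**Theorem 1.** *Let $\nu\in\mathcal G(\gamma)$ and $\mu\in\mathcal M_{\rm inv}$. If $\mu(\Omega_\gamma)=1$ and $\liminf_nh_n(\mu|\nu)=0$, then $\mu\in\mathcal G_{\rm inv}(\gamma)$. In particular, $\mu$ is almost Gibbs for $\gamma$.*

*Proof.* Fix a finite set $\Delta$ and a local function $f$ with $0\le f\le1$. Take $m$ so large that $\Delta\subset B_m$ and $f$ is $\mathcal F_{B_m}$-measurable, and put
$$
u_m(\sigma)=\sup_\omega\gamma_\Delta f(\sigma_{B_m}\omega_{B_m^c}),\qquad g=f-u_m .
$$
The function $u_m$ depends only on the spins in $B_m\setminus\Delta$. Hence $g$ is $\mathcal F_{B_m}$-measurable, $|g|\le1$, and $\gamma_\Delta g=\gamma_\Delta f-u_m\le0$ everywhere.

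The lattice $(2m+1)\mathbb Z^d$ has $|B_m|$ cosets, so one of them meets $\Lambda_n^{(m)}$ in a set $X$ with $|X|\ge|\Lambda_n^{(m)}|/|B_m|$. The boxes $x+B_m$, $x\in X$, are disjoint subsets of $\Lambda_n$. For $0<t<1$ consider the positive $\mathcal F_{\Lambda_n}$-measurable function
$$
W=\prod_{x\in X}(1+t\,\tau_xg).
$$
Let $W'$ be this product without its factor at $x$. It is positive and does not depend on the spins in $\Delta+x$. The DLR equation in $\Delta+x$ therefore gives
$$
\nu(W)=\nu\bigl(W'\,(1+t\,\tau_x(\gamma_\Delta g))\bigr)\le\nu(W').
$$
Removing the factors one after another, we get $\nu(W)\le1$. By (2.2) and the invariance of $\mu$, for large $n$,
$$
\mu\bigl(\log(1+tg)\bigr)=\frac{\mu(\log W)}{|X|}\le|B_m|\,\frac{|\Lambda_n|}{|\Lambda_n^{(m)}|}\,h_n(\mu|\nu).
$$
The right side has lower limit $0$, so $\mu(\log(1+tg))\le0$. Dividing by $t$ and letting $t\downarrow0$ gives $\mu(g)\le0$, that is, $\mu(f)\le\mu(u_m)$.

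On $\Omega_\gamma$ we have $u_m\to\gamma_\Delta f$, so bounded convergence gives $\mu(f)\le\mu(\gamma_\Delta f)$. Applying this also to $1-f$ gives equality. Hence $\mu\gamma_\Delta=\mu$. ∎

**Remark 1.** This proof uses neither non-nullness of $\gamma$ nor invariance of $\nu$.

### 3.2. The first part: results

Fix a reference measure $\lambda\in\mathcal M_{\rm inv}$ and order $\mathbb Z^d$ lexicographically. For $\sigma,\xi\in\Omega$, let $\sigma^\xi$ agree with $\sigma$ on $\{y\le0\}$ and with $\xi$ on $\{y>0\}$. The two conditions of [8] on $\mu\in\mathcal M_{\rm inv}$ are the following.

**Condition C1.** $\sigma^\xi\in\Omega_\gamma$ for $\mu\otimes\lambda$-almost every $(\sigma,\xi)$.

**Condition C2.** $\mu\in\mathcal G_{\rm inv}(\gamma)$ and $\displaystyle\lim_n\frac1{|\Lambda_n|}\int\log\frac{\mu(\xi_{\Lambda_n})}{\nu(\xi_{\Lambda_n})}\,\lambda(d\xi)=0$.

Define
$$
I(\mu)=\iint\log\frac{\gamma_0(\sigma(0)\,|\,\sigma^\xi)}{\gamma_0(\xi(0)\,|\,\sigma^\xi)}\,\mu(d\sigma)\lambda(d\xi),\qquad F(\mu)=h(\mu)+I(\mu).
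$$
Both are finite, by (2.1). Finally, put
$$
e_n(\nu)=-\frac1{|\Lambda_n|}\int\log\nu(\xi_{\Lambda_n})\,\lambda(d\xi),
$$
and let $e^\lambda_\nu=\lim_ne_n(\nu)$ when this limit exists.

**Theorem 2.** *Let $\nu\in\mathcal G_{\rm inv}(\gamma)$, and let $\mu\in\mathcal M_{\rm inv}$ satisfy C1.*

1. *The density $h(\mu|\nu)$ exists exactly when $e_\nu^\lambda$ does. In that case*
$$
h(\mu|\nu)=e_\nu^\lambda-h(\mu)-I(\mu).
$$
2. *If $\mu\in\mathcal G_{\rm inv}(\gamma)$, then $e^\lambda_\mu$ exists, and*
$$
h(\mu|\nu)=\lim_n\frac1{|\Lambda_n|}\int\log\frac{\mu(\xi_{\Lambda_n})}{\nu(\xi_{\Lambda_n})}\,\lambda(d\xi),
$$
*where each side exists if the other does.*
3. *If C2 holds, then $h(\mu|\nu)=0$, the limit $e_\nu^\lambda$ exists and equals $e_\mu^\lambda$, and $h(\alpha|\nu)$ exists for every $\alpha\in\mathcal M_{\rm inv}$ satisfying C1.*

**Remark 2.** When $\lambda$ is the point mass at a constant configuration $+$, this gives Theorems 2–4 of the preprint [8]. For general $\lambda$, where the conditions are called C′1 and C′2, it gives Theorems 5 and 6.

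### 3.3. Proofs

All the remaining results follow from one asymptotic identity.

**Lemma 1.** *If $\nu\in\mathcal G_{\rm inv}(\gamma)$ and $\mu\in\mathcal M_{\rm inv}$ satisfies C1, then*
$$
h_n(\mu|\nu)=e_n(\nu)-F(\mu)+o(1).\tag{3.1}
$$

*Proof.* The single-site DLR equations and (2.1) give $\nu(\omega_V)\ge c\,\nu(\omega_{V\setminus\{x\}})$, so every cylinder has positive $\nu$-measure. For finite $V\ni0$, let $p_V(a|\omega)$ be the $\nu$-probability of spin $a$ at the origin, given agreement with $\omega$ on $V\setminus\{0\}$. Put
$$
D_V(\sigma,\xi)=\log\frac{p_V(\sigma(0)\,|\,\sigma^\xi)}{p_V(\xi(0)\,|\,\sigma^\xi)},\qquad I_V=(\mu\otimes\lambda)(D_V).
$$

Change $\xi_\Lambda$ into $\sigma_\Lambda$ one site at a time, in increasing order. When site $x$ is changed, the smaller sites carry $\sigma$ and the larger ones carry $\xi$. Since $\nu$ and the order are translation invariant, this step multiplies the $\nu$-probability of the cylinder by $\exp D_{\Lambda-x}(\tau_x\sigma,\tau_x\xi)$. Thus
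$$
\log\nu(\sigma_\Lambda)=\log\nu(\xi_\Lambda)+\sum_{x\in\Lambda}D_{\Lambda-x}(\tau_x\sigma,\tau_x\xi).
$$
Integrating against the invariant measure $\mu\otimes\lambda$, we obtain the exact identity
$$
h_n(\mu|\nu)=e_n(\nu)+\frac1{|\Lambda_n|}\int\log\mu(\sigma_{\Lambda_n})\,\mu(d\sigma)-\frac1{|\Lambda_n|}\sum_{x\in\Lambda_n}I_{\Lambda_n-x}.\tag{3.2}
$$
The middle term tends to $-h(\mu)$. It remains to show that the last average tends to $I(\mu)$.

By the DLR equation at the origin,
$$
p_V(a|\omega)=\int\gamma_0(a|\eta)\;\nu\bigl(d\eta\,\big|\,\eta=\omega\text{ on }V\setminus\{0\}\bigr).
$$
Hence $c\le p_V\le1$ and $|D_V|\le\log(1/c)$. The integrand does not depend on $\eta(0)$, so $p_{V_m}(a|\omega)\to\gamma_0(a|\omega)$ for every $\omega\in\Omega_\gamma$ and every sequence of finite sets $V_m\supset B_m$. By C1 and bounded convergence, $I_{V_m}\to I(\mu)$ for every such sequence. In other words,
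$$
\varepsilon_m:=\sup_{V\supset B_m,\ V\text{ finite}}|I_V-I(\mu)|\longrightarrow0 .
$$
Since $\Lambda_n-x\supset B_m$ for $x\in\Lambda_n^{(m)}$, the last average in (3.2) differs from $I(\mu)$ by at most
$$
\varepsilon_m+2\log(1/c)\,\bigl(1-|\Lambda_n^{(m)}|/|\Lambda_n|\bigr).
$$
Let $n\to\infty$ and then $m\to\infty$. ∎

*Proof of Theorem 2.* Item 1 is immediate from (3.1).

If $\mu\in\mathcal G_{\rm inv}(\gamma)$, then (3.1) also applies to the pair $(\mu,\mu)$. Its left side is then zero, so $e_n(\mu)\to F(\mu)$. Therefore
$$
h_n(\mu|\nu)=e_n(\nu)-e_n(\mu)+o(1),
$$
which proves item 2.

Under C2 we have $e_n(\nu)-e_n(\mu)\to0$, so $h(\mu|\nu)=0$ and $e_\nu^\lambda=e_\mu^\lambda$. Item 1, applied to $\alpha$, completes item 3. ∎

## 4. Variational principle for quasilocal measures

If $\nu$ also satisfies C1, the two measures play symmetric roles. Then neither C2 nor the existence of $e_\nu^\lambda$ has to be checked.

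**Theorem 3.** *Suppose that $\nu\in\mathcal G_{\rm inv}(\gamma)$ and $\mu\in\mathcal M_{\rm inv}$ both satisfy C1, for the same $\lambda$. Then $h(\mu|\nu)$ exists and*
$$
h(\mu|\nu)=F(\nu)-F(\mu).\tag{4.1}
$$
*If in addition $\mu\in\mathcal G_{\rm inv}(\gamma)$, then $h(\mu|\nu)=0$.*

*Proof.* For the pair $(\nu,\nu)$, identity (3.1) says that $e_n(\nu)\to F(\nu)$. For the pair $(\mu,\nu)$ it then gives (4.1). If $\mu\in\mathcal G_{\rm inv}(\gamma)$, we may interchange $\mu$ and $\nu$ in (4.1), and so
$$
0\le h(\mu|\nu)=-h(\nu|\mu)\le0 .\qquad∎
$$

**Theorem 4.** *Let $\gamma$ be quasilocal and $\nu\in\mathcal G_{\rm inv}(\gamma)$. For every $\mu\in\mathcal M_{\rm inv}$ the density $h(\mu|\nu)$ exists, and it vanishes if and only if $\mu\in\mathcal G_{\rm inv}(\gamma)$.*

*Proof.* Since $\Omega_\gamma=\Omega$, every $\mu\in\mathcal M_{\rm inv}$ satisfies $\mu(\Omega_\gamma)=1$ and C1, whatever the choice of $\lambda$. Theorem 3 gives existence and the first part. Theorem 1 gives the second part. ∎

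**Remark 3.** The same two theorems apply without quasilocality. If $\nu\in\mathcal G_{\rm inv}(\gamma)$ satisfies C1, the full variational principle holds for $\nu$ on the class of all $\mu\in\mathcal M_{\rm inv}$ that satisfy C1 and $\mu(\Omega_\gamma)=1$. By (4.1), the density does not depend on the van Hove sequence, and the measures of this class that are specified by $\gamma$ are exactly those that maximize $F$ on it.
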